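\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}

\begin{document}


\title{Kontsevich's cluster conjecture from one congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In this note we derive the following conjecture of Kontsevich from a single congruence modulo a subring.

For a positive integer $r$, the {\it Kontsevich map} acts on pairs of noncommuting variables by
$$K_r(x,y)=(xyx^{-1},(1+y^r)x^{-1})\ .$$

\begin{conjecture}
\label{conj:K} (M.~Kontsevich, cf.\ \cite[Section 4]{K}) Fix positive integers $r_1,r_2$, and apply $K_{r_1}$ and $K_{r_2}$ alternately to $(x,y)$, any number of times. Then both entries of the resulting pair are noncommutative Laurent polynomials in $x,y$.
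\end{conjecture}

A.~Usnich treated the case $r_1=r_2=2$ in \cite{U1} and, using derived categories, the case $r_1=r_2$ in \cite{U2}. P.~Di Francesco and R.~Kedem \cite{DK1} treated the case $r_1r_2=4$. The general case is due to A.~Berenstein and V.~Retakh \cite{BR}, whose elementary computation was extended to other recursions by M.~Russell \cite{Rus}. Longer proofs based on Dyck paths, which also show that the coefficients are nonnegative, were given by K.~Lee and R.~Schiffler \cite{LS} for $r_1=r_2$ and by D.~Rupel \cite{R1,R2} in general.

We give a simpler proof of the main theorem of \cite{BR} (Main Theorem \ref{th:main} below), and hence of the next statement.

\begin{theorem}
\label{th:K} Conjecture \ref{conj:K} is true, and the Laurent polynomials in it have integer coefficients.
\end{theorem}

From \cite{BR} we keep the setting and the plan of comparing the rings generated by four consecutive terms of a recursion; that plan goes back to \cite{BFZ,BZ} in the commutative and quantum cases. In \cite{BR} the step forward along the recursion requires a second exchange relation, an inductive expansion formula, and a computation that extracts a common factor from this expansion; the step backward requires an anti-automorphism. Here all of these are replaced by the congruence \eqref{eq:congruence}, which gives both steps at once.

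Let ${\mathcal F}=\QQ\langle y_1^{\pm1},y_2^{\pm1}\rangle$ be the algebra of noncommutative Laurent polynomials, that is, the group algebra of the free group on $y_1,y_2$. By the Malcev--Neumann theorem \cite{N}, ${\mathcal F}$ embeds in an ordered division ring $D$ in which all elements of the free group are positive. Extend $r_1,r_2$ to a sequence with $r_{k+2}=r_k$, put $z=y_2^{-1}y_1y_2y_1^{-1}$, and extend $y_1,y_2$ to a sequence $(y_k)_{k\in\ZZ}$ in $D$ by the rule
\begin{equation}
\label{eq:recursion}
y_{k+1}zy_{k-1}=1+y_k^{r_k}\ .
\end{equation}
Sums, products and inverses of positive elements are positive, so we never divide by zero. Write ${\mathcal A}$ for the subring generated by $z^{\pm1},y_0,y_1,y_2,y_3$. Since
$$y_0=z^{-1}y_2^{-1}(1+y_1^{r_1}),\qquad y_3=(1+y_2^{r_2})y_1^{-1}z^{-1}\ ,$$
we have ${\mathcal A}\subset\ZZ\langle y_1^{\pm1},y_2^{\pm1}\rangle$.

The recursion \eqref{eq:recursion} and the first identity of the next lemma come from \cite{DK1}. For $r_1=r_2=2$ the second identity is the noncommutative $Q$-system of Di Francesco and Kedem (see \cite{DK2}).

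\begin{lemma}
\label{le:identities} For every $k\in\ZZ$,
\begin{align}
y_ky_{k+1}y_k^{-1}&=y_{k+1}z\ ,\tag{$C_k$}\\
y_{k+1}y_k^{-1}y_{k-1}&=y_k^{-1}+y_k^{r_k-1}\ .\tag{$E_k$}
\end{align}
\end{lemma}

\begin{proof}
Multiply $(E_k)$ by $y_k$, either on the right or on the left. By \eqref{eq:recursion}, we see that $(E_k)$ is equivalent to each of the equations
$$y_{k+1}y_k^{-1}y_{k-1}y_k=y_{k+1}zy_{k-1}\ ,\qquad y_ky_{k+1}y_k^{-1}y_{k-1}=y_{k+1}zy_{k-1}\ .$$
After cancellation these are $(C_{k-1})$ and $(C_k)$, respectively. So $(C_{k-1})\Leftrightarrow(E_k)\Leftrightarrow(C_k)$ for all $k$, and $(C_1)$ is the definition of $z$.
\end{proof}

By $(C_{k-1})$ and \eqref{eq:recursion},
$$K_{r_k}(zy_{k-1},y_k)=(zy_k,y_{k+1})\ .$$
The elements $x=zy_1=y_2^{-1}y_1y_2$ and $y=y_2$ are free generators of the free group on $y_1,y_2$, and $m$ alternate applications of $K_{r_2}$ and $K_{r_1}$, beginning with $K_{r_2}$, take $(x,y)$ to $(zy_{m+1},y_{m+2})$. As $r_1$ and $r_2$ are arbitrary, Theorem \ref{th:K} is a consequence of the following result, which comprises Main Theorem 4 and Theorem 5 of \cite{BR}.

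\begin{maintheorem}
\label{th:main}
Any four consecutive terms of the sequence $(y_k)$, together with $z^{\pm1}$, generate ${\mathcal A}$. In particular, every $y_k$, $k\in\ZZ$, lies in ${\mathcal A}$ and is a noncommutative Laurent polynomial in $y_1,y_2$ with integer coefficients.
\end{maintheorem}

\begin{proof}
It is enough to show that a subring $B\subset D$ containing $z^{\pm1},y_{k-1},y_k,y_{k+1}$ contains $y_{k-2}$ if and only if it contains $y_{k+2}$. Put
$$a=y_{k+1},\qquad w=y_k^{-1},\qquad b=y_{k-1},\qquad r=r_{k-1}=r_{k+1}\ ,$$
so that \eqref{eq:recursion} gives $zy_{k-2}=w+wb^r$ and $y_{k+2}z=w+a^rw$.

Write $f\equiv g$ if $f-g\in B$. Such congruences may be added, and may be multiplied on either side by elements of $B$, in particular by $a$ and $b$. By $(E_k)$,
\begin{equation}
\label{eq:congruence}
awb\equiv w\ .
\end{equation}
Hence $a^rwb^r\equiv a^{r-1}wb^{r-1}\equiv\cdots\equiv w$, and so
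\begin{align*}
a^r(zy_{k-2})&=a^rw+a^rwb^r\equiv a^rw+w=y_{k+2}z\ ,\\
(y_{k+2}z)b^r&=wb^r+a^rwb^r\equiv wb^r+w=zy_{k-2}\ .
\end{align*}
By the first line, $y_{k-2}\in B$ implies $y_{k+2}\in B$. The second line gives the converse.
\end{proof}

Thus \eqref{eq:recursion} is a system of identities between nonzero elements of ${\mathcal F}$, and any other division ring containing ${\mathcal F}$ yields the same sequence.

\begin{example}
Keeping the terms that were discarded modulo $B$ turns the proof into formulas. For $k=2$ we have $a^rwb^r=w+S$ with $S=\sum_{j=0}^{r_1-1}y_3^jy_2^{r_2-1}y_1^j$, whence
$$y_4z=y_3^{r_1}zy_0-S\ ,\qquad zy_0=y_4zy_1^{r_1}-S\ .$$
For $r_1=r_2=2$ the first formula reads $y_4z=y_3^2zy_0-y_2-y_3y_2y_1$.
\end{example}

Finally, the proof uses neither the freeness of $y_1,y_2$ nor the binomial shape of \eqref{eq:recursion}. It therefore also gives the Laurent property for the polynomial exchange relations of \cite{U2,R2}, although it says nothing about positivity.

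\begin{proposition}
\label{pr:general}
Let $R$ be an algebra over a commutative ring $\Bbbk$, and let $H_k\in\Bbbk[t]$, $k\in\ZZ$, satisfy $H_k(0)=1$ and $H_{k+2}(t)=t^{r_k}H_k(t^{-1})$. Suppose that $y_k$, $k\in\ZZ$, are invertible elements of $R$ with $y_{k+1}zy_{k-1}=H_k(y_k)$, where $z=y_2^{-1}y_1y_2y_1^{-1}$. Then the $\Bbbk$-subalgebra generated by $z^{\pm1},y_k,y_{k+1},y_{k+2},y_{k+3}$ does not depend on $k$.
\end{proposition}

\begin{proof}
Lemma \ref{le:identities} holds, by the same argument, with $y_k^{-1}H_k(y_k)$ on the right-hand side of $(E_k)$. Use the notation of the previous proof, with $B$ now a $\Bbbk$-subalgebra of $R$. Since $H_k(0)=1$, we still have \eqref{eq:congruence}. Therefore $a^rwb^j\equiv a^{r-j}w$ and $a^{r-j}wb^r\equiv wb^j$ for $0\le j\le r$. Multiply these by the coefficient of $t^j$ in $H_{k-1}$ and sum over $j$:
$$a^rwH_{k-1}(b)\equiv H_{k+1}(a)w\ ,\qquad H_{k+1}(a)wb^r\equiv wH_{k-1}(b)\ .$$
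As $wH_{k-1}(b)=zy_{k-2}$ and $H_{k+1}(a)w=y_{k+2}z$, again $y_{k-2}\in B$ if and only if $y_{k+2}\in B$.
\end{proof}

\end{document}
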